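\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{proposition}{Proposition}
\newtheorem*{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\VV}{\mathbb V}
\newcommand{\Mst}{\mathfrak M}
\newcommand{\bM}{\mathbf M}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\dd}{\mathfrak d}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\pr}{\operatorname{pr}}
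\newcommand{\rk}{\operatorname{rk}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title[Global shifted potentials in all dimensions]{Global shifted potentials for moduli stacks of sheaves on Calabi--Yau manifolds of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct globally defined invariant Lagrangian distributions on the stable loci of derived Quot-stacks of Calabi--Yau manifolds of every dimension $d\geq 3$. They are tangent to fibrations, and they present the underlying smooth stacks as derived critical loci of global potentials of degree $3-d$. The construction extends to the entire semi-stable stack if $d\equiv 2,3 \pmod 4$, and also if $d\equiv1\pmod 4$ and the cohomology of the manifold has no $2$-torsion. In every dimension divisible by $4$ such an extension can fail.

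\medskip

\noindent{\bf MSC codes:} 14A20, 14D23, 14J32, 19L47, 53D30

\noindent{\bf Keywords:} Calabi--Yau manifolds, semi-stable sheaves, shifted symplectic structures, Lagrangian distributions, shifted potentials, Real $K$-theory.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The subject of this paper is the existence of global Lagrangian distributions on moduli stacks of sheaves on a Calabi--Yau $d$-fold, i.e.\ on a smooth connected complex projective variety of dimension $d$ with a holomorphic volume form. These stacks carry a $\C$-linear $(2-d)$-shifted symplectic structure $\omega$ \cite{PTVV}. The distributions are $\R$-linear, and they live on the underlying derived $C^\infty$-stacks.

For $d=4$ Borisov, Katzarkov, Sheshmani and Yau \cite{BKSY2} constructed such a distribution on the stable locus. It is Lagrangian for $\im\omega$ and negative definite for $\re\omega$. We remove the restriction on the dimension, and in a large range of dimensions also the restriction to stable sheaves. Here is our main result.

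\begin{theo}
Let $X$ be a polarized Calabi--Yau manifold of dimension $d\geq3$, and fix any Hilbert polynomial. Let $[R/G]$ be the moduli stack of semi-stable sheaves, with $R$ the semi-stable part of the derived Quot-scheme and $G={\rm GL}_N(\C)$.
\begin{enumerate}
\item The stable locus carries a globally defined $G$-invariant distribution, generated in positive degrees, that is Lagrangian for $\im\omega$. It is tangent to an equivariant fibration onto a dg $C^\infty$-manifold $\bB$. There is a $G$-invariant function $f$ of degree $3-d$ on $\bB$, such that the stable locus with the form $\im\omega$ is equivalent to the derived critical locus of $f$ on $[\bB/G]$. If $4\mid d$, the distribution can be chosen negative definite for $\re\omega$.
\item If $d\equiv2,3\pmod4$, such a distribution, fibration and potential exist on the entire semi-stable stack. The same holds if $d\equiv1\pmod4$ and $H^*(X,\mathbb Z)$ has no $2$-torsion.
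\item For every $d$ divisible by $4$ there are $X$ and a Hilbert polynomial for which the semi-stable stack has no invariant Lagrangian distribution for $\im\omega$, definite or not.
\end{enumerate}
\end{theo}

The range in (1) is the largest possible. For $d\leq2$ a distribution generated in positive degrees and its shifted dual both vanish in degree $0$, so it cannot be Lagrangian at a sheaf with ${\rm Ext}^1(E,E)\neq0$. We do not know whether the torsion hypothesis in (2) can be removed; Remark \ref{torsion} weakens it.

\subsection*{Background}
Locally, shifted potentials are provided by the Darboux theorems of Brav--Bussi--Joyce \cite{BBJ} and Bouaziz--Grojnowski \cite{BG}. For four-folds, Borisov and Joyce \cite{BJ} used negative definiteness to glue real halves of Darboux charts. The same condition produces the global distributions of \cite{BKSY1,BKSY2}; see \cite{Pr,KS} for related work with the shift $-2$. We are not aware of a global result of this kind in the literature for other shifts.

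The problem depends on $d$ modulo $4$. For $d\equiv0,1$ positivity is enough on the stable locus. For $d\equiv2,3$ one meets instead a class in real $K$-theory, the index of the Dolbeault operator with coefficients in the endomorphisms of the universal sheaf. Our main observation is that this class always comes from complex $K$-theory, because the Hopf element $\eta$ annihilates the Real $K$-homology of $X\times X$ in degrees $4$ and $6$ modulo $8$. The argument is equivariant, and this is what lets us include strictly semi-stable sheaves. The determinant of this index is familiar from the study of orientation data \cite{NO,CL,JU}.

Several tools are adapted from other work. Jouanolou's trick was used for global Kuranishi charts by Oh and Thomas \cite{OT2}, and self-dual models of the tangent complex appear in \cite{OT1}. Proposition \ref{potential} is a global equivariant form of the argument in \cite{BBJ,BG}, and the relevance of the Witt class of the tangent complex goes back to \cite{BG}. We use the algebraic surgery of Ranicki \cite{Ra}. The passage from a vanishing index to an invertible perturbation is a real analogue of the existence of spectral sections \cite{MP}.

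\subsection*{Applications}
For $d=3$ the base $\bB$ is an ordinary manifold. Thus the whole semi-stable Quot-scheme of any Calabi--Yau three-fold is the critical locus of one ${\rm GL}_N(\C)$-invariant smooth real function on a finite-dimensional manifold, and the quotient stack is its derived critical locus. This is a global finite-dimensional substitute for the imaginary part of the holomorphic Chern--Simons functional.

For $d=4$ the pair $(\bB,f)$ is an equivariant bundle with a section and a co-section. This is the presentation announced at the end of \cite{BKSY2}. For $d=5$ it is an equivariant bundle $E$ with a section $s$ and a section $f$ of $\Lambda^2E^*$ annihilated by contraction with $s$.

\subsection*{Contents of the paper}
In Section \ref{one} we construct a global smooth model of the derived Quot-scheme and prove an approximation statement for invariant sections. In Section \ref{two} we reduce the existence of a global potential to linear algebra in the middle degrees of the tangent complex. Section \ref{three} contains the index computation, and in Section \ref{four} we prove the Theorem.

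\section{Smooth models of derived Quot-schemes and actions of ${\rm GL}_N(\C)$}\label{one}

Fix $X$, a polarization and a Hilbert polynomial, and put
\[ n:=d-2\geq1,\qquad m:=\lfloor n/2\rfloor. \]
Let $\Mst$ be the derived stack of Gieseker semi-stable sheaves with this polynomial. Its tangent complex at $E$ is $R{\rm Hom}(E,E)[1]$, and the $2$-form underlying the $(-n)$-shifted symplectic structure $\omega$ is the Serre pairing (\cite{PTVV} \S2). For $l\gg0$ the spaces $H^0(E(l))$ form a bundle on $\Mst$, of some rank $N$. Its frame bundle $R$ is the semi-stable part of the derived Quot-scheme, and $\Mst=[R/G]$. The classical truncation of $R$ has a projective good quotient $M_0$. Closed orbits correspond to polystable sheaves, and stabilizers are automorphism groups (\cite{HL} \S4.3).

A \emph{dg manifold} will consist of a $C^\infty$-manifold $U$, real vector bundles $E_1,E_2,\ldots$ of finite ranks, and a differential $\delta$ on the algebra of functions $\Gamma(U,\Sym\bigoplus_kE_k^*)$, where $E_k^*$ has degree $-k$. We say that $E_k$ sits in degree $k$. Groups act linearly on these bundles. The classical locus is the zero set of $\delta(E_1^*)$. At its points we have the tangent complex $TU\to E_1\to E_2\to\cdots$, and for a quotient by $G$ we add the Lie algebra $\g$ in degree $-1$. The linear parts $\delta\colon E_k\to E_{k+1}$, $k\geq1$, are defined on all of $U$.

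A morphism is \emph{\'etale} if it is a quasi-isomorphism on all tangent complexes. It is a \emph{weak equivalence} if it is moreover bijective on classical loci. \'Etale morphisms are open on classical loci, and weak equivalences induce quasi-isomorphisms of functions (\cite{BLX} Theorems A and C). These results are stated for finitely many $E_k$. They apply here, since they can be checked on local minimal models, and our tangent complexes have bounded cohomology.

Given an equivariant bundle $F$ and $k\geq0$, we can \emph{stabilize by $F$ in degrees $k,k+1$}. This means adding a copy of $F$ in each of these degrees, with the identity as differential. For $k=0$ it means replacing $U$ by the total space of $F$. The projection to the original dg manifold is an equivariant weak equivalence, and we pull back all structures along it.

\smallskip

A dg model of the derived Quot-scheme is constructed in \cite{BKS}. We need a model that comes from an affine scheme, so we build one directly.

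A suitable product $\mathcal L$ of powers of $\det H^0(E(l))$ and $\det H^0(E(l'))$, $l'\gg l$, is a line bundle on $\Mst$ whose truncation descends to an ample bundle on $M_0$ (\cite{HL} \S4.3). The obstructions to lifting a section of $\mathcal L^k$ through the Postnikov tower of $\Mst$ lie in $H^{i+1}(M_0,\mathcal F_i\otimes\mathcal L^k)$, $i\geq1$, where $\mathcal F_i$ is the coherent sheaf of invariants of $\pi_i\mathcal O_R$. These groups vanish for $i\geq\dim M_0$, and for the remaining $i$ they vanish when $k\gg0$. So some projective embedding of $M_0$ lifts to a morphism $\Mst\to\PP^r$.

Let $J$ be the smooth affine variety of rank one projectors in $\End(\C^{r+1})$. Taking the image makes it an affine space bundle over $\PP^r$, and the Hermitian projectors form a $C^\infty$-section $S\subset J$. The derived scheme $R\times_{\PP^r}J$ is affine, since its truncation is. As $G$ is reductive, we can resolve its algebra of functions by adjoining finite-dimensional representations one degree at a time:
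\[ R\times_{\PP^r}J\simeq\Spec A,\qquad A=\mathcal O(J)\otimes\Sym\Big(\bigoplus_{k\geq0}W_k^*[k]\Big). \]
Rescaling a frame gives an isomorphic framed sheaf, so the centre of $G$ acts trivially on the cohomology of this algebra. We can therefore assume that it acts trivially on every $W_k$.

Passing to underlying derived $C^\infty$-manifolds preserves fibre products, and $\Spec A\to J$ is a fibration. Restricting to $S$ we obtain the following.

\begin{proposition}\label{model}
The derived $C^\infty$-manifold underlying $R$, with its $G$-action, is represented by a dg manifold $\bM$ with $U=S\times W_0$ and $E_k=U\times W_k$. There is an equivariant morphism from $A$ to the complex-valued functions on $\bM$, and the maps $\delta\colon W_k\to W_{k+1}$, $k\geq1$, are $\C$-linear at all points of $U$.\qed
\end{proposition}

Let $Z\subset U$ be the classical locus and $Z^s\subset Z$ its stable part. We will treat two cases in parallel. In each there is a space $Y$ on which we do topology, and a class of \emph{admissible} smooth complex $G$-bundles, defined on invariant neighbourhoods of the classical locus.

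\smallskip

\emph{The stable case.} Let $U^s\subset U$ be the open set of points with closed orbit and scalar stabilizer. The group ${\rm PGL}_N(\C)$ acts on it freely and properly, and $Z\cap U^s=Z^s$. We replace $U$ by $U^s$ and put $Y:=Z^s/G$. A bundle is admissible if it is pulled back from a neighbourhood of $Y$ in the manifold $U^s/G$.

\smallskip

\emph{The semi-stable case.} Let $\Gamma:={\rm U}(N)$, and choose a $\Gamma$-invariant norm on $W_0$. Let $Y\subset Z$ consist of the points of minimal norm in their $G$-orbits. By \cite{KN,Sch}, every orbit closure in $Z$ meets $Y$; for $y\in Y$ the orbit is closed and $G_y$ is the complexification of $\Gamma_y$; and $Y/\Gamma$ is homeomorphic to $M_0(\C)$. In particular $Y$ is compact. Bundles and sections on $Y$ are understood to be $\Gamma$-equivariant. A bundle is admissible if it is the image of a smooth $G$-equivariant family of idempotents in an algebraic representation of $G$.

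\smallskip

In both cases bundles on $Y$ are continuous and complex. Admissible bundles are closed under sums, duals and tensor products. They have invariant connections, obtained in the second case by projecting the trivial connection.

\begin{proposition}\label{approx}
In both cases the following hold.
\begin{enumerate}
\item An invariant open set containing $Y$ contains the classical locus.
\item A continuous section over $Y$ of an admissible bundle can be approximated by smooth $G$-invariant sections, within any positive continuous tolerance.
\item Every bundle on $Y$ is isomorphic to the restriction of an admissible bundle.
\end{enumerate}
\end{proposition}

\begin{proof}
In the stable case these are standard facts about closed subsets of manifolds. In the semi-stable case (1) holds because orbit closures meet $Y$.

For (2) it is enough to treat a $\Gamma$-equivariant map $s\colon Y\to W$ to a representation. For $y\in Y$ the vector $s(y)$ is fixed by $\Gamma_y$, hence by $G_y$. Since the orbit is closed and $G$ is reductive, there is an equivariant polynomial map $s_y\colon W_0\to W$ with value $s(y)$ at $y$. It is close to $s$ on a $\Gamma$-invariant neighbourhood of $y$ in $Y$. Generators of $\C[W_0]^G$ give an invariant smooth map $U\to S\times\C^k$ that embeds $Y/\Gamma$. We patch the $s_y$ using a partition of unity on $S\times\C^k$.

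For (3), write the bundle as the image of an equivariant idempotent $Y\to\End W$, which is possible since $Y$ and $\Gamma$ are compact. Approximate the idempotent by a smooth $G$-equivariant map $e$. The spectrum of $e$ avoids the line $\re z=\frac12$ on an invariant open set containing $Y$. There we take the spectral projector for $\re z>\frac12$. Over $Y$ it is close to the original idempotent, so the images are isomorphic.
\end{proof}

\section{Lagrangian fibrations of quotient stacks}\label{two}

\subsection{Shifted symplectic structures and their primitives}

We describe forms by the Cartan complex $(\Omega^\bullet\otimes\Sym\g^*)^G$, with differential $\delta+\dd+\iota$. Here $\dd$ is the de Rham differential, $\iota$ is contraction with the action, and $\g^*$ has degree $2$. Both $\Omega^1$ and $\g^*$ have weight $1$, and the complex is completed with respect to the weight. Closed $2$-forms of degree $-n$ are the cocycles of total degree $2-n$ and weight $\geq2$. On $[\Spec A/G]$ every closed form can be written in this way \cite{Ye}. On a $C^\infty$-quotient such cocycles define strictly invariant closed forms, and these are the only forms we will use.

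A \emph{primitive} is an invariant triple $(f,\alpha,\mu)$ consisting of a function of degree $1-n$, a $1$-form of internal degree $-n$ and a $\g^*$-valued function of degree $-n-1$, such that
\begin{equation}\label{prim}
\delta f=0,\qquad \dd f+\delta\alpha=0,\qquad\iota\alpha+\delta\mu=0.
\end{equation}
It defines the closed $2$-form $\dd(\alpha+\mu)$. Let $g$ be an invariant function of degree $-n$, and $b$ an invariant $1$-form of internal degree $-n-1$. Then
\begin{equation}\label{gauge}
(f+\delta g,\ \alpha+\dd g+\delta b,\ \mu+\iota b)
\end{equation}
is again a primitive. Its $2$-form is homotopic to the original one, the difference being the coboundary of $-\dd b$.

\begin{proposition}\label{exact}
The pullback of $\omega$ to $[\Spec A/G]$ is homotopic to the form defined by a primitive.
\end{proposition}

\begin{proof}
The completed de Rham complex of $A$ has no cohomology in negative degrees, and closed $2$-forms of negative degree are exact in it (\cite{BBJ} \S5.2). Filter the Cartan complex by powers of $\g^*$. The first fact shows that its cohomology in degrees $\leq1$ injects into the de Rham cohomology of $A$. Since $2-n\leq1$, the second fact gives $\omega=(\delta+\dd+\iota)\theta$. The components of $\theta$ of weights $0$ and $1$ form a primitive, and the remaining components give the homotopy.
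\end{proof}

We pull this primitive back to a complex-valued primitive on $\bM$. Its imaginary part is a real primitive for $\im\omega$.

Over $Z$ the tangent complex of $[\Spec A/G]$ is
\[ \g\longrightarrow TJ\oplus W_0\longrightarrow W_1\longrightarrow W_2\longrightarrow\cdots. \]
Replacing $TJ$ by any complement to the vertical bundle of $J\to\PP^r$ gives a subcomplex that maps quasi-isomorphically to the tangent complex of $\Mst$. This does not change the image in $W_1$. The real complement $TS$ gives the tangent complex of $[\bM/G]$. A complex complement, chosen over $S$, gives a complex $T$ of complex $G$-bundles. The two complexes have the same cocycles $\cZ^i$ and boundaries $\cB^i$ for $i\geq1$. These are complex vector spaces whose dimensions may jump.

The form gives pairings $\omega\colon T^i\times T^{n-i}\to\C$, perfect on the cohomology of each fibre, with
\[ \omega(u,v)=-(-1)^{|u||v|}\omega(v,u),\qquad\omega(\delta u,v)+(-1)^{|u|}\omega(u,\delta v)=0. \]
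Since $T$ is exact in large degrees, we can truncate it there and treat it as bounded. We need one piece of $\omega$ for each parity of $n$.

If $n=2m+1$, put $\eps:=(-1)^m$. At each classical point the formula
\[ h(\delta u,\delta v):=\omega(\delta u,v),\qquad u,v\in T^m, \]
defines an $\eps$-symmetric complex bilinear form on $\cB^{m+1}$. For $m=0$ it does not depend on the complement chosen above, since the same formula makes sense on $TJ\oplus W_0$.

If $n=2m$, put $\eps:=(-1)^{m+1}$. Modulo differentials of the coordinates on $U,E_1,\ldots,E_{m-1}$, the form $\dd\alpha$ is, for degree reasons, an $\eps$-symmetric bilinear form $\omega_m$ on $E_m$. It is defined on all of $U$ and extends $\omega|_{T^m}$. For our complex-valued primitive it is $\C$-bilinear.

\subsection{Invariant Lagrangian distributions and potentials}

Let $\bB$ be a dg manifold with a $G$-action whose bundles sit in degrees $\leq m$, and let $f$ be an invariant function of degree $1-n$ with $\delta f=0$. The graded manifold
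\[ \bC:=T^*[-n]\bB\times\g^*[-n-1] \]
carries the Liouville form $\alpha_0$ and the projection $\mu_0$ to the second factor. There is a unique extension of $\delta$ from $\bB$ to $\bC$ for which $(f,\alpha_0,\mu_0)$ satisfies (\ref{prim}). The stack $[\bC/G]$, with the form $\dd(\alpha_0+\mu_0)$, is the derived critical locus of $f$ on $[\bB/G]$, written as a symplectic reduction (compare \cite{BSS}). Its form is perfect on the terms of the tangent complex.

We say that the stable or semi-stable stack \emph{has a global potential} if, after stabilizing $\bM$ and shrinking its base around the classical locus, there are such $\bB$ and $f$, an equivariant fibration $\bM\to\bB$, and an equivariant weak equivalence $\bM\to\bC$ over $\bB$ that pulls back $\dd(\alpha_0+\mu_0)$ to a form homotopic to $\im\omega$.

In this situation the relative tangent complex $\LL$ of $\bM\to\bB$ is a globally defined invariant subcomplex of the tangent complex, closed under brackets. The pulled back form vanishes on it identically. With the zero isotropic structure it is Lagrangian, since $\LL$ is quasi-isomorphic to the relative tangent complex of $\bC\to\bB$, which the form identifies with the shifted cotangent complex of $[\bB/G]$.

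\begin{proposition}\label{potential}
Let $(f,\alpha,\mu)$ be a real primitive of a symplectic form on a quotient $[\bM/G]$. Let $E=E'\oplus E''$ be an invariant splitting of the bundles of $\bM$, with $E'$ in degrees $\leq n/2$ and $E''$ in degrees $\geq n/2$. If $n$ is even, assume that $E''_m$ is isotropic for $\omega_m$ on all of $U$.

Then $(U,E')$ is a dg manifold $\bB$, and for some potential on $\bB$ there is an equivariant morphism $\Theta\colon\bM\to\bC$ over $\bB$ preserving the $2$-forms. If $\Theta$ is surjective on the tangent cohomology of the quotient stacks in degrees $\leq m$, it becomes a weak equivalence after shrinking $U$.
\end{proposition}

\begin{proof}
The differential of a coordinate on $E'$ has degree $>-n/2$, so it does not involve $E''$. This defines $\bB$.

Along the fibres of $\bM\to\bB$ the form $\dd\alpha$ vanishes, for degree reasons if $n$ is odd and by assumption if $n$ is even. The Poincar\'e lemma for the Euler vector field of $E''$ gives an invariant function $g$ such that $\alpha+\dd g$ vanishes along the fibres. After applying (\ref{gauge}) with this $g$ and $b=0$, we have $\alpha=\sum a_i\,\dd x_i$ in local coordinates $x_i$ on $\bB$. Then $\dd f=-\delta\alpha$ also vanishes along the fibres, so $f$ is a function on $\bB$.

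There is a unique morphism of graded manifolds $\Theta$ over $\bB$ with $\Theta^*\alpha_0=\alpha$ and $\Theta^*\mu_0=\mu$. It commutes with the differentials, because the $\dd x_i$ are independent on $\bM$, so that (\ref{prim}) determines $\delta a_i$ and $\delta\mu$ by the same formulas as on $\bC$.

Since $\Theta$ preserves the forms, it is injective on tangent cohomology. If it is surjective in degrees $\leq m$, the duality between degrees $i$ and $n-i$ makes it bijective in all degrees. So $\Theta$ is \'etale, and the classical locus of $\bM$ is open in that of $\bC$. The difference of the two loci is closed and invariant in $U$, and we remove it.
\end{proof}

The resulting $\LL$ is generated by $E''$, hence in positive degrees. We now translate the hypotheses into linear algebra, starting with odd $n$. Given a bundle $F$, we extend $h$ by zero to $\cB^{m+1}\oplus F$.

\begin{proposition}\label{odd}
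Let $n=2m+1$. Each of the following conditions implies the existence of a global potential.
\begin{enumerate}
\item There are an admissible bundle $F$ and a smooth invariant real $\eps$-symmetric form $\lambda$ on $W_{m+1}\oplus F$, such that $\im h+\lambda$ is non-degenerate on $\cB^{m+1}\oplus F$ at every classical point.
\item There are a bundle $F$ on $Y$ and a continuous complex $\eps$-symmetric form $\lambda$ on $T^{m+1}\oplus F$ over $Y$, such that $h+\lambda$ is non-degenerate on $\cB^{m+1}\oplus F$ at every point of $Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
Using Proposition \ref{approx} and stabilizing in degrees $m,m+1$, we can absorb $F$ into $T^{m+1}$ and $\cB^{m+1}$.

(1) Let $y$ be the tautological coordinate on $E_{m+1}$, and $\nabla$ an invariant connection. Apply (\ref{gauge}) to the real primitive, with $b$ a suitable constant multiple of $\lambda(y,\nabla y)$. This replaces $\im h$ by $\im h+\lambda$. Now use Proposition \ref{potential} with $E'=E_{\leq m}$. The tangent map of $\Theta$ is the identity on the terms of degree $\leq m$. If $u$ has degree $m$ and is a cocycle for $\bC$, then $(\im h+\lambda)(\delta u,\delta v)=0$ for all $v$, since $\Theta$ preserves the forms. Hence $\delta u=0$. This is the required surjectivity.

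(2) Non-degeneracy of $h+\lambda$ is equivalent to injectivity of
\[ T^{m+1}\longrightarrow T^{m+2}\oplus(T^m)^*,\qquad z\longmapsto\big(\delta z,\ \omega(z,-)+\lambda(z,\delta-)\big). \]
Indeed, an element of the kernel is a cocycle orthogonal to $\cZ^m$, hence a boundary, and then it lies in the radical of $h+\lambda$. Injectivity of a bundle map is an open condition. So by Proposition \ref{approx} it holds for a smooth invariant approximation of $\lambda$, first on $Y$ and then on the whole classical locus. The imaginary part of this approximation satisfies (1).
\end{proof}

Now let $n=2m$. A form on $T^m$ is \emph{negligible} if it equals $\beta(\delta u,v)+\eps\beta(\delta v,u)$ for some bilinear $\beta$ on $T^{m+1}\times T^m$. A \emph{middle bundle} for $T$ is a bundle $V$ with a non-degenerate complex $\eps$-symmetric form $q$ and a map $\phi\colon T^m\to V$, such that
\begin{itemize}
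\item[(a)] $\phi^*q-\omega_m$ is negligible,
\item[(b)] $(\phi,\delta)\colon T^m\to V\oplus T^{m+1}$ is injective,
\item[(c)] $\rk V=\dim\cZ^m+\dim\cB^m$ at every point.
\end{itemize}
By (a) we have $\phi(\cZ^m)\subseteq\phi(\cB^m)^\perp$, and then (b) and (c) give
\begin{equation}\label{perp}
\phi\colon\cZ^m\overset\cong\longrightarrow\phi(\cB^m)^\perp.
\end{equation}
The right hand side of (c) is locally constant, because duality gives
\[ \chi(T)=2\sum_{i<m}(-1)^i\rk T^i+(-1)^m(\dim\cZ^m+\dim\cB^m). \]

\begin{proposition}\label{middle}
Over $Y$ there are a bounded complex $\VV$ with a form $q$ of degree $-n$ that is perfect on its terms, and a homotopy equivalence $\phi\colon T\to\VV$ with $\phi^*q$ homotopic to $\omega$, such that $V:=\VV^m$ is a middle bundle.
\end{proposition}

\begin{proof}
Give $V_1:=T^m\oplus(T^m)^*$ the non-degenerate form
\[ q\big((u,\xi),(v,\zeta)\big)=\omega(u,v)+\xi(v)+\eps\zeta(u). \]
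The image of $T^{m-1}$ is isotropic. So $T^{<m}\to V_1$ continues by duality to a complex $\VV_1$ with a perfect form. There is an isometric chain map $\phi_1\colon T\to\VV_1$, given by the identity below degree $m$, the inclusion in degree $m$, and $\omega$ above degree $m$. It is bijective on fibrewise cohomology below degree $m$. By duality, the orthogonal complement of $H^*(T)$ in $H^*(\VV_1)$ is concentrated in degree $m$, and it is non-degenerate.

This complement is the cohomology of the homotopy fibre of the adjoint map $\VV_1\to T^*[-n]$. That fibre is therefore homotopy equivalent to a bundle $V_0$ in degree $m$, which embeds in $V_1$ as a non-degenerate subbundle of cocycles. We obtain an orthogonal splitting of complexes $\VV_1=\VV\oplus V_0$. The component of $\phi_1$ in $V_0$ is null-homotopic, since its adjoint is, and so it factors through $\delta$. The other component $\phi$ is a homotopy equivalence, $\phi^*q$ is homotopic to $\omega$, and (a) holds. Being the identity below degree $m$, the map $\phi$ identifies the boundaries and the cocycles of degree $m$. In $\VV$ these are orthogonal complements of each other, which gives (b) and (c).
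\end{proof}

Write $\mathsf H(F)=F\oplus F^*$ for the hyperbolic $\eps$-symmetric bundle. If we stabilize by $F$ in degrees $m-1,m$, then $V\oplus\mathsf H(F)$ is a middle bundle for the new complex.

\begin{proposition}\label{even}
Let $n=2m$. Suppose that, possibly after a stabilization, $T$ has a middle bundle over $Y$ that extends to an admissible bundle $V$ with a smooth invariant form $q$. Suppose also that $V=L\oplus L'$ for smooth invariant real subbundles, both isotropic for $\im q$. Then there is a global potential. If $\re q$ is negative definite on $L$, then $\re\omega$ is negative definite on $H^m(\LL)$ at every classical point.
\end{proposition}

\begin{proof}
First we extend (a) and (b) to a neighbourhood of the classical locus. Over $Y$ choose $p_1,p_2$ with $p_1\phi+p_2\delta=1$. Approximate $\phi,p_1,p_2$ and the form $\beta$ in (a) by smooth invariant sections. Then $p_1\phi+p_2\delta$ is invertible on an invariant neighbourhood of $Y$, and we correct the $p_i$ so that it equals $1$ there. Condition (a) now holds for $\phi^*q+e$ in place of $\phi^*q$, where $e$ is an $\eps$-symmetric form that is small on $Y$.

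The identity $1=p_1\phi+p_2\delta$ shows that $e-\phi^*p_1^*e$ is negligible. Hence (a) holds exactly for the form $q':=q+p_1^*e$. The $q$-self-adjoint operator $q^{-1}q'$ has its spectrum in the right half-plane on an invariant neighbourhood of $Y$. Its principal square root $\gamma$ satisfies $\gamma^*q=q'$. Replacing $\phi$ by $\gamma\phi$, we have (a) and (b) for $q$ on this neighbourhood, which contains the classical locus. Condition (c) is locally constant and invariant, so it also holds at all classical points.

Next we stabilize by $V$ in degrees $m,m+1$, and extend $\phi$ by the identity on the new summand $V\subset E_m$. This preserves (a)--(c) and makes $\phi$ split surjective. Let $y_k$ be the tautological coordinate on $E_k$. Applying (\ref{gauge}) with $b$ a suitable multiple of $\beta(y_{m+1},\nabla y_m)$, we achieve $\omega_m=\phi^*q$ on the whole base. Now Proposition \ref{potential} applies to the imaginary part of the primitive, with $E_m'=L'$ and $E''_m=\phi^{-1}(L)$.

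The tangent map of $\Theta$ is the identity below degree $m$. In degree $m$ it is a map $E_m\to L'\oplus L'^*$ that pulls back a perfect form to $\im\phi^*q$. Its kernel lies in $\ker\phi$, so by counting dimensions it can be identified with $\phi$. Since $\phi$ is injective on $\cB^m$, the two complexes have the same cocycles in degree $m-1$. The cocycles of degree $m$ for $\bC$ form $\phi(\cB^m)^\perp$, where the complement is the same for $q$ and $\im q$. By (\ref{perp}) they come from $\cZ^m$. So there is a global potential.

Finally $H^m(\LL)=\cZ^m\cap\phi^{-1}(L)$. On this space $\phi$ is injective and $\omega=\phi^*q$, which proves the last claim.
\end{proof}

\section{The real index of the tangent complex}\label{three}

In this section we are in the semi-stable case, so $Y$ is a compact $\Gamma$-space. We use equivariant real $K$-theory in the form given by Kasparov \cite{Ka1}. Let $\rho$ denote realification combined with complex Bott periodicity, and let $\eta\in KO_1({\rm pt})$ be the Hopf element. Bott's sequence (\cite{At} \S3)
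\begin{equation}\label{bott}
K^0_\Gamma(Y)\overset\rho\longrightarrow KO_\Gamma^{-2d}(Y)\overset\eta\longrightarrow KO_\Gamma^{-2d-1}(Y)
\end{equation}
is exact. We write $\equiv$ for equality modulo the image of $\rho$.

Give $X\times X$ the involution that exchanges the factors. Its Real $K$-homology can be defined by Kasparov cycles or by the $C_2$-spectrum $KR$. The two definitions agree, since Poincar\'e duality identifies both with the compactly supported $KR$-theory of the tangent bundle (see \cite{Ka2} \S4). Moreover the fixed points of $KR$ are its homotopy fixed points \cite{HS}, and the same holds after smashing with a finite $C_2$-spectrum.

\begin{proposition}\label{eta}
Multiplication by $\eta$ is zero on $KR_j(X\times X)$ if $j\equiv4,6\pmod8$. It is also zero if $j\equiv2\pmod8$ and $H^*(X,\mathbb Z)$ has no $2$-torsion.
\end{proposition}

\begin{proof}
For a $KU$-module $\Lambda$ put $\cS(\Lambda):=(\Lambda\otimes_{KU}\overline\Lambda)^{hC_2}$. Here the bar denotes twisting by complex conjugation, and $C_2$ exchanges the factors. Then
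\[ KR_j(X\times X)=\pi_j\cS(KU\wedge X_+). \]
Since $\pi_*KU$ is a graded principal ideal domain, $KU\wedge X_+$ is a finite sum of shifts of modules $KU$ and $KU/k$. We have
\[ \cS(\Lambda\oplus\Lambda')\simeq\cS(\Lambda)\oplus\cS(\Lambda')\oplus(\Lambda\otimes_{KU}\overline{\Lambda'}),\qquad\cS(\Sigma\Lambda)\simeq\cS(\Lambda). \]
The second equivalence is Real Bott periodicity, since $S^1\wedge S^1$ with the exchange is the sphere of $\C$ with conjugation. As $\eta$ acts by zero on $KU$-modules, it remains to consider $\Lambda=KU$ and $\Lambda=KU/k$.

In the first case $\cS(\Lambda)=KO$, and $\pi_3KO=\pi_5KO=\pi_7KO=0$.

In the second case $\Lambda$ is the smash product of $KU$ with a Moore spectrum $S^0\cup_ke^1$. The smash square of the latter has an equivariant filtration with quotients $S^0$, $C_{2+}\wedge S^1$ and $S^1\wedge S^1$. So $\cS(\Lambda)$ has a filtration whose quotients, from bottom to top, are
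\begin{equation}\label{layers}
KO,\qquad\Sigma KU,\qquad KO.
\end{equation}
All three have $\pi_6=0$, which settles $j\equiv6$. The smash square is rationally trivial, so $\pi_4\cS(\Lambda)$ is torsion and maps to zero in the top group $\pi_4KO=\mathbb Z$. Also $\pi_4\Sigma KU=0$. Hence $\pi_4\cS(\Lambda)$ is a quotient of the bottom group $\pi_4KO$, which is killed by $\eta$. This settles $j\equiv4$.

If $H^*(X,\mathbb Z)$ has no $2$-torsion, the Atiyah--Hirzebruch spectral sequence degenerates at the prime $2$, so only odd $k$ occur. Then $2$ is invertible on $\cS(KU/k)$, and $\eta$ acts by zero.
\end{proof}

By a \emph{self-dual complex} over $Y$ we mean a complex $\cC$ with a form $\omega$ of degree $-n$ and an invariant Hermitian metric, such that $\omega(a,b)=\langle a,*b\rangle$ for an anti-unitary operator $*$. We allow bounded complexes of bundles, continuous families of first order elliptic complexes on $X$, and sums of these with the differential changed by smoothing operators of finite rank. In finite rank, any form that is perfect on the terms admits such a metric, by polar decomposition.

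Put $D:=\delta+\delta^*$. Compatibility of $\omega$ with $\delta$ says that $\delta^**=\pm*\delta$ in each degree. Multiplying $*$ by signs depending on the degree, we obtain an anti-unitary operator $\tau$ that equals $*$ in degree $m$ and satisfies
\[ \tau D=D\tau,\qquad\tau^2=\eps,\qquad\tau\text{ has the parity of }n. \]
These are the relations of a real cycle of dimension $2d$ modulo $8$ \cite{Co,Ka1}. So $\cC$ has an index
\[ \ind\cC\in KO_\Gamma^{-2d}(Y). \]
It is unchanged by bounded perturbations of $D$ that preserve the relations. If $\cC$ is the sum of two complexes exchanged by $\tau$, then $\ind\cC\equiv0$.

For even $n$ this group is the Grothendieck group of bundles with non-degenerate $\eps$-symmetric forms, and $\rho(F)=[\mathsf H(F)]$. For odd $n$ a cycle is the same as an $\eps$-symmetric Fredholm form on a Hilbert module over $C(Y)$, and $\rho(F)$ is the zero form on $F$. The form corresponding to $\cC$ is
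\begin{equation}\label{Q}
Q(a,b):=\langle Da,\tau b\rangle\quad\text{on}\quad\bigoplus_{i\equiv m\ (2)}\cC^i,
\end{equation}
completed in the Sobolev norm of order $\frac12$.

\smallskip

Choose a Hermitian metric on $X$ in which the holomorphic volume form $\Omega$ has constant length. After normalizing this constant, the shifted Dolbeault complex of $X$ with the form $\pm\int a\wedge b\wedge\Omega$ is self-dual. Together with the action of real-valued functions it defines a class $[X]\in KO_{2d}(X)$. Denoting by $\Delta$ the diagonal, we put
\[ o(X):=\eta\cdot\Delta_*[X]\in KR_{2d+1}(X\times X). \]

Over the truncation of $R$ the universal sheaf has a finite $G$-equivariant locally free resolution $\cE^\bullet$. Let $\cA$ be the family over $Y$ of total complexes $\Omega^{0,\bullet}(X,\End\cE^\bullet)[1]$, with the form $\pm\int{\rm str}(a\wedge b)\wedge\Omega$. Invariant Hermitian metrics on the $\cE^k$ make $\cA$ a self-dual complex.

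Base change and the Dolbeault resolution give an equivariant morphism from $T$ to $\cA$ in the derived category of modules over the continuous functions on $Y$. It is a quasi-isomorphism on each fibre. It preserves the Serre pairing, because the Dolbeault resolution is multiplicative and the trace is given by integration. Bundles on $Y$ are projective, so this morphism and this compatibility are realized on the level of complexes. That is, there is a fibrewise quasi-isomorphism
\begin{equation}\label{j}
j\colon T\longrightarrow\cA,\qquad j^*\omega\text{ homotopic to }\omega.
\end{equation}

\begin{proposition}\label{index}
If $o(X)=0$, then $\ind\cA\equiv0$.
\end{proposition}

\begin{proof}
Scaling the differential of $\cE^\bullet$ to zero does not change the index. For $k\neq l$ the summands with coefficients in ${\rm Hom}(\cE^k,\cE^l)$ and ${\rm Hom}(\cE^l,\cE^k)$ are exchanged by $\tau$. The summand with coefficients in $\End\cE^k$ is the cycle $[X]$ coupled to the real bundle ${\rm Herm}\,\cE^k$ of Hermitian endomorphisms. Thus, with brackets denoting the Kasparov product,
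\[ \ind\cA\equiv\sum_k\big\langle{\rm Herm}\,\cE^k,[X]\big\rangle. \]
On $X\times X\times Y$ consider the bundle $\mathcal N^k$ with fibre $\cE^k_{(x,y)}\otimes\overline{\cE^k_{(x',y)}}$ at $(x,x',y)$. Exchanging the factors makes it a $\Gamma$-equivariant Real bundle. Its restriction to the diagonal corresponds to ${\rm Herm}\,\cE^k$. Therefore
\[ \eta\cdot\big\langle{\rm Herm}\,\cE^k,[X]\big\rangle=\big\langle\mathcal N^k,\eta\cdot\Delta_*[X]\big\rangle=0, \]
and we conclude by (\ref{bott}).
\end{proof}

To transfer this information to $T$ we use algebraic surgery \cite{Ra}. Let $\cC$ be self-dual, $P$ a bounded complex of bundles, $\psi\colon P\to\cC$ a chain map, and $\lambda$ a null-homotopy of $\psi^*\omega$. Then
\[ \cC_{P,\lambda}:=P[1]\oplus\cC\oplus P^*[-n-1] \]
is a self-dual complex. Its form is the sum of $\omega$ and the hyperbolic form. Its differential is triangular, the off-diagonal entries being, up to signs, $\psi$, the adjoint of $\psi$, and $\lambda$. Scaling these entries to zero shows that
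\begin{equation}\label{surgery}
\ind\cC_{P,\lambda}\equiv\ind\cC.
\end{equation}

\section{Lagrangian distributions for an arbitrary negative shift}\label{four}

We begin with the semi-stable stack. By Proposition \ref{eta}, part (2) of the Theorem is a consequence of the following.

\begin{proposition}\label{semistable}
If $d\geq3$ and $o(X)=0$, the semi-stable stack has a global potential.
\end{proposition}

\begin{proof}
\emph{Suppose that $n$ is even.} Take $\phi\colon T\to\VV$ from Proposition \ref{middle}. By (\ref{j}), the form pulled back along
\[ (j,\phi)\colon T\longrightarrow\cA\oplus(\VV,-q) \]
is null-homotopic. On the cohomology of each fibre this map is the inclusion of a Lagrangian subspace, so surgery along it gives an acyclic complex, whose index is $0$. Multiplication by $\sqrt{-1}$ identifies $q$ with $-q$, and scaling the differential gives $\ind\VV\equiv[V]$. By (\ref{surgery}) and Proposition \ref{index} we get $[V]\equiv0$.

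This means that $V\oplus\mathsf H(F_1)\oplus V'\cong\mathsf H(F_2)\oplus V'$ for some $F_1,F_2,V'$. Since $V'\oplus V'\cong\mathsf H(V')$, we obtain $V\oplus\mathsf H(F)\cong\mathsf H(L)$ for some bundles $F,L$ on $Y$. Extend them to admissible bundles and stabilize by $F$ in degrees $m-1,m$. Proposition \ref{even} applies to $\mathsf H(L)=L\oplus L^*$.

\smallskip

\emph{Suppose that $n$ is odd.} We verify condition (2) of Proposition \ref{odd}. A homotopy of $\omega$ changes $h$ by the restriction of a form on $T^{m+1}$, so we may assume that $j^*\omega=\omega$.

Given a bundle $F$, put $P:=T^{\geq m+1}\oplus F[-m-1]$ and map it to $\cA$ by $j$, extended by zero. For degree reasons the form vanishes on $P$, and every $\eps$-symmetric form $\lambda$ on $P^{m+1}=T^{m+1}\oplus F$ is a null-homotopy. Write $\cA(F,\lambda)$ for the result of the surgery, and $\pr$ for the projection to its summand $P^{m+1}$, which lies in degree $m$. We need two facts about each fibre.

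\smallskip

(i) \emph{The cohomology of $\cA(F,\lambda)$ lies in degrees $m,m+1$, and $\pr$ is injective on $H^m$.} Indeed, $H^i(\cA)\to H^{n-i}(P)^*$ is bijective for $i<m$ and injective for $i=m$. So the subcomplex $\cA\oplus P^*[-n-1]$ has no cohomology in degrees $\leq m$. The quotient $P[1]$ starts in degree $m$. This proves the claims in degrees $\leq m$, and duality gives the rest.

\smallskip

(ii) \emph{If $H^m(\cA(F,\lambda))=0$, then $h+\lambda$ is non-degenerate on $\cB^{m+1}\oplus F$.} By stabilizing $T$ we can assume that $F=0$. With the signs suitably normalized, $(z,a,\xi)\in T^{m+1}\oplus\cA^m\oplus(T^{m+2})^*$ is a cocycle when
\[ \delta z=0,\qquad\delta a=jz,\qquad\omega(jw,a)+\lambda(w,z)+\xi(\delta w)=0\quad\text{for all }w\in T^{m+1}. \]
Let $z=\delta u$ lie in the radical of $h+\lambda$. Then the functional $\omega(-,u)+\lambda(-,z)$ vanishes on $\cB^{m+1}$. Since $\omega$ is perfect on cohomology, we can add a cocycle to $u$ so that it vanishes on $\cZ^{m+1}$. It then equals $-\xi\circ\delta$ for some $\xi$, and $(z,ju,\xi)$ is a cocycle. By assumption it is a boundary, so $z=0$.

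\smallskip

Let $Q_0$ be the form (\ref{Q}) of $\cA(0,0)$. Only the middle differential depends on $\lambda$, so the form of $\cA(F,\lambda)$ is $(Q_0\oplus0_F)\pm\pr^*\lambda$. Harmonic elements of degree $m$ lie in its kernel. By (ii), it suffices to find $F$ and $\lambda$ that make this form invertible.

By (\ref{surgery}) and Proposition \ref{index}, the class of $Q_0$ is in the image of $\rho$. We have $\rho(F^*)=-\rho(F)$, since $F\oplus F^*$ carries a non-degenerate form. So we can choose $F$ such that $Q_0\oplus0_F$ has class zero. By the description of $K$-theory through operator homotopy (\cite{Ka1} \S\S4, 6), there is an invertible form $Q'$ on another Hilbert module such that
\[ Q:=Q_0\oplus0_F\oplus Q' \]
is joined to an invertible form by a norm-continuous path $Q(t)$ of invariant $\eps$-symmetric Fredholm forms. Let $\cH$ be the underlying module. We regard forms as maps $\cH\to\cH^*$, and write $\top$ for transposition.

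For nearby $s,t$ the element $Q(s)^{-1}Q(t)$ of the Calkin algebra is close to $1$. Its principal square root lifts to an invariant invertible operator $\gamma$, and $Q(t)=\gamma^\top Q(s)\gamma$ modulo compact operators. After finitely many such steps we see that $Q$ has an invertible compact perturbation. By approximation and averaging over $\Gamma$, the perturbation can be written as $u^\top cu$. Here $u\colon\cH\to W$ is a map to a bundle of finite rank, and $c$ is a non-degenerate $\eps$-symmetric form on $W$, which we can take to be hyperbolic. Taking the Schur complement shows that the $\eps$-symmetric form
\begin{equation}\label{border}
\begin{pmatrix}Q&u^\top\\ \eps u&-\eps c^{-1}\end{pmatrix}\quad\text{on }\cH\oplus W^*
\end{equation}
is invertible.

By (i), the map $\pr\colon\cH\to T^{m+1}\oplus F$ is injective on the kernel of $Q$ in every fibre. So $Q^*Q+\pr^*\pr$, with stars denoting Hilbert adjoints, is invertible. Therefore $u=aQ+b\pr$ for some equivariant operators $a,b$. The substitution $(x,\xi)\mapsto(x-\eps a^\top\xi,\xi)$ in (\ref{border}) replaces $u$ by $b\pr$, and otherwise changes only the lower right entry. The result is an invertible form
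\[ (Q\oplus0_{W^*})+(\pr\oplus1)^*\lambda, \]
with $\lambda$ a form on $T^{m+1}\oplus F\oplus W^*$. It contains $Q'$ as an orthogonal summand. Discarding this summand and replacing $F$ by $F\oplus W^*$, we are done.
\end{proof}

For $d\equiv2,3\pmod4$, part (1) of the Theorem follows by restriction to the stable locus. In the other dimensions we use invariant metrics, which exist on that locus.

\begin{proposition}\label{stable}
If $d\geq3$ and $d\equiv0,1\pmod4$, the stable stack has a global potential. If $4\mid d$, it can be chosen so that $\re\omega$ is negative definite on $H^m(\LL)$.
\end{proposition}

\begin{proof}
Let $d\equiv1\pmod4$. Then $n$ and $m$ are odd, so $h$ is skew-symmetric. Let $\lambda$ be the imaginary part of a $G$-invariant Hermitian metric on the bundle $W_{m+1}$ over $U^s$. For $0\neq z\in\cB^{m+1}$ we have $h(z,\sqrt{-1}z)=0$ and $\lambda(z,\sqrt{-1}z)\neq0$. So condition (1) of Proposition \ref{odd} holds with $F=0$.

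Let $4\mid d$. Then $n$ is even and $m$ is odd, so the middle bundle $V$ of Proposition \ref{middle} is complex orthogonal. Reducing its structure group to the maximal compact subgroup gives a real form $V_\R$ on which $q$ is positive definite. Extend $V_\R$ to a smooth Euclidean bundle on a neighbourhood of $Y$ in $U^s/G$. Proposition \ref{even} applies to its complexification, with $L=\sqrt{-1}\,V_\R$ and $L'=V_\R$.
\end{proof}

\begin{remark}
Our distributions are subcomplexes of the tangent complex of a global model. In \cite{BKSY1,BKSY2} the anchor is in addition injective on minimal charts. We do not impose this. For $d=3$ it would force the Hessian of $f$ to vanish at all critical points, which is impossible unless $\dim{\rm Ext}^1(E,E)$ is locally constant on the stable locus.
\end{remark}

It remains to prove part (3).

\begin{proposition}\label{counter}
Let $d=2k$ with $k$ even, let $X\subset\PP^{d+1}$ be the Fermat hypersurface of degree $d+2$, and let $F$ be the structure sheaf of a linear subspace $\PP^k\subset X$. No open substack containing the semi-stable sheaf $F\oplus F$ has an invariant Lagrangian distribution for $\im\omega$.
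\end{proposition}

\begin{proof}
Such a subspace is given by $x_{2i+1}=\zeta x_{2i}$, where $\zeta^{d+2}=-1$. The sheaf $F$ is stable, having rank one on an integral support. The normal bundle $\nu$ has total Chern class $(1+t)^{k+1}/(1+(d+2)t)$, where $t$ is the hyperplane class. Hence
\[ \chi(F,F)=\int_{\PP^k}c_k(\nu)\equiv k+1\equiv1\pmod2. \]

At $F\oplus F$ the stabilizer is ${\rm GL}_2(\C)$, and the tangent complex is
\[ T=R{\rm Hom}(F,F)[1]\otimes(\C\oplus\mathfrak{sl}_2(\C)). \]
As a real representation $\mathfrak{sl}_2(\C)$ is irreducible and self-dual. Its multiplicity in the Euler characteristic of $T$ is $-\chi(F,F)$, which is odd. An invariant Lagrangian distribution would give an exact triangle $\LL\to T\to\LL^*[-n]$ of complexes of real representations with finite-dimensional cohomology. Since $n$ is even, the multiplicity would be twice that in $\LL$, a contradiction.
\end{proof}

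This completes the proof of the Theorem.

\begin{remark}\label{torsion}
Let $d\equiv1\pmod4$. In (\ref{layers}) we have $\pi_2\Sigma KU=0$, and $\eta$ kills the bottom group $\pi_2KO$. So $o(X)=0$ if the images of $\Delta_*[X]$ in the top groups $\pi_2KO=\mathbb Z/2$ all vanish. These images are the mod $2$ indices of $t\otimes\bar t$ for certain torsion classes $t\in K^*(X)$. Thus the conclusion of part (2) holds whenever this mod $2$ index vanishes on torsion classes. On $K^0$ of a spin $10$-manifold this is the anomaly condition studied in \cite{DMW}. We have not decided whether it holds for every Calabi--Yau manifold of dimension $1$ modulo $4$.
\end{remark}

\end{document}
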